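\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathscr{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Unif}{\operatorname{Unif}}

\begin{document}

\title{Semidiscrete $q$-Bass martingales by Perron's method}
\author{Claude}
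\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Acciaio and Marini showed that an irreducible pair of distributions on the real line, the first of which has finite support, is joined by a $q$-Bass martingale for every absolutely continuous reference measure $q$. We give a short, elementary proof: the atoms of a Bass measure are obtained by maximizing their sum over a compact set of subsolutions. The proof only needs $q$ to be atomless. The monotonicity on which it rests also gives uniqueness of the Bass measure, up to translation, whenever the support of $q$ is an interval, with no regularity assumption on the terminal marginal.
\end{abstract}

\section{Introduction}

Bass \cite{Ba83} embedded a centered law in Brownian motion by means of a martingale whose terminal value is a monotone function of a Gaussian variable. If the underlying Brownian motion starts from a suitable law $\alpha$, the same recipe can match a prescribed initial marginal as well. Such martingales solve the martingale Benamou--Brenier problem in dimension one \cite{BaBeHuKa20}, and they are used to calibrate volatility models \cite{CoHe21}. The difficulty is to find $\alpha$. For Gaussian increments, this has been addressed by duality \cite{BaBeScTs23} and by fixed-point iterations \cite{AcMaPa23,HaJoLoObPa26}.

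Tschiderer \cite{Ts24} replaced the Gaussian increment by one with a general law $q$. On the real line, Acciaio and Marini \cite{AcMa26a} proved that these $q$-Bass martingales exist when the initial marginal has finite support, assuming only irreducibility, first moments of the marginals, and a density for $q$. In \cite{AcMa26b} they deduce from this theorem the existence for arbitrary irreducible marginals. Marini \cite{Ma26} treats state-dependent reference laws by a dual algorithm, under compactness assumptions on the marginals. To our knowledge, \cite{AcMa26a} contains the only proof of the semidiscrete theorem in its full generality. The purpose of this note is to give a simpler one.

\paragraph{The $q$-Bass martingale.}
We use \cite[Definition~1.1]{AcMa26a}, which makes sense for every atomless $q$. Given $\nu\in\Prob_1(\RR)$ and $\alpha\in\Prob(\RR)$, set
\[
T_\alpha:=Q_\nu\circ F_{\alpha\ast q},\qquad S_\alpha(t):=\int_\RR T_\alpha(t+z)\,q(dz).
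\]
Since $\alpha\ast q$ is atomless, the non-decreasing map $T_\alpha$ pushes it forward to $\nu$. In particular, $S_\alpha$ is well defined and finite $\alpha$-a.e.

\begin{definition}[$q$-Bass martingale]\label{def:bass}
Let $\mu,\nu\in\Prob_1(\RR)$ and let $q\in\Prob(\RR)$ be atomless. A martingale coupling of $\mu$ and $\nu$ is a $q$-Bass martingale, with Bass measure $\alpha\in\Prob(\RR)$, if it is the law of
\[
\bigl(S_\alpha(X),\,T_\alpha(X+Z)\bigr),\qquad X\sim\alpha\text{ and }Z\sim q\text{ independent},
\]
and $S_\alpha$ is strictly increasing on a set of full $\alpha$-measure.
\end{definition}

\paragraph{Convex order and irreducibility.}
For $\eta\in\Prob_1(\RR)$ and $c\in\RR$, let $C_\eta(c):=\int(t-c)^+\,\eta(dt)$. Recall that $\mu$ is dominated by $\nu$ in convex order if and only if the two laws have the same mean and $C_\mu\le C_\nu$.

\begin{definition}[Irreducibility]\label{def:irr}
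A pair $(\mu,\nu)$ in convex order is irreducible if the set $I:=\{c\in\RR:C_\mu(c)<C_\nu(c)\}$ is an interval and $\mu(I)=1$.
\end{definition}

\subsection{Main results}

The following two theorems are proved in Section~\ref{sec:proofs}.

\begin{theorem}[Existence]\label{thm:existence}
Let $\mu,\nu\in\Prob_1(\RR)$ form an irreducible pair, with $\mu$ finitely supported, and let $q\in\Prob(\RR)$ be atomless. Then there is a $q$-Bass martingale from $\mu$ to $\nu$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
If, in addition, $\supp(q)$ is an interval, then any two Bass measures are translates of each other.
\end{theorem}

For absolutely continuous $q$, Theorem~\ref{thm:existence} is \cite[Theorem~1.9]{AcMa26a}. Theorem~\ref{thm:uniqueness} contains \cite[Theorem~1.12]{AcMa26a}, where it is also assumed that $\nu$ has interval support, that both $\nu$ and $q$ have densities, and that several moment and integrability conditions hold. The remaining hypothesis on $\supp(q)$ cannot be dropped; see Remark~\ref{rmk:example}. The parametrization of polygonal chains in \cite[Theorem~3.5]{AcMa26a} is recovered in Corollary~\ref{cor:param}.

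\paragraph{Comparison with earlier arguments.}
Like \cite{AcMa26a}, we solve a system of $n$ equations for the $n$ atoms of $\alpha$. In that paper, the system is rewritten in terms of the gaps between the atoms. For regular data, the authors construct a $C^2$ potential, bound ratios of cofactors of its Hessian, and use these bounds to control nested inductions in which the gaps are corrected one at a time. General data are then reached by approximating $\nu$ and $q$.

We keep the positions of the atoms as unknowns. In these variables, the $i$-th equation is visibly monotone in every unknown other than the $i$-th, and one extremal choice solves the system. No derivative, approximation of the data, duality or fixed-point theorem is needed.

Taking an extremal subsolution is Perron's idea. Its use for finite systems with this sign pattern goes back to Aleksandrov and Pogorelov for the Monge--Amp\`ere equation, and it underlies the Oliker--Prussner algorithm in semidiscrete transport; see \cite{OlPr88} and \cite[Section~4.2]{MeTh20}. In economics the sign pattern is known as weak substitutability, and general uniqueness and existence theorems are given in \cite{BeGaHa13,ChChGaWe23}. For Bass martingales, the related fact that the fixed-point operator preserves order appears in \cite[Lemma~3.2]{AcMaPa23}. The observation that a diverging gap is incompatible with irreducibility is already used in \cite{AcMa26a}, through Proposition~2.12 there. Our contribution is to see that the $q$-Bass system fits Perron's scheme, and that the two analytic inputs of the scheme, continuity and compactness, follow in a few lines for arbitrary data. None of the results just cited is used in the proofs.

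\paragraph{Notations.}
The probability measures on $\RR$ form the set $\Prob(\RR)$, and those with a first moment form $\Prob_1(\RR)$. The distribution function $F_\eta$ is extended by $F_\eta(-\infty)=0$ and $F_\eta(+\infty)=1$. The left-continuous quantile function $Q_\eta$ is extended to $[0,1]$ by its limits, which may be infinite. ``Uniform'' means uniformly distributed on $(0,1)$. We write $\EE[V;B]$ for $\EE[V\mathbf 1_B]$, and inequalities between vectors are componentwise.

\section{The $n$-atomic system}\label{sec:system}

From now on, $q$ is atomless, $(\mu,\nu)$ is irreducible, and
\[
\mu=\sum_{i=1}^n p_i\delta_{x_i},\qquad x_1<\dots<x_n,\qquad p_i>0.
\]
Let $Z\sim q$, and let $J$ be an independent index with $\PP(J=i)=p_i$, so that $x_J\sim\mu$. For $y\in\RR^n$, put $\alpha_y:=\sum_i p_i\delta_{y_i}$ and
\begin{equation}\label{eq:W}
W(y):=F_{\alpha_y\ast q}(y_J+Z)=\sum_{j=1}^n p_jF_q(Z+y_J-y_j).
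\end{equation}
This is a continuous distribution function evaluated at a variable with that distribution. Hence \emph{$W(y)$ is uniform for every $y$}, and $Q_\nu(W(y))\sim\nu$. We can therefore define $m:\RR^n\to\RR^n$ by
\begin{equation}\label{eq:m}
m_i(y):=\EE\bigl[Q_\nu(W(y))\,\big|\,J=i\bigr]
=\EE\Bigl[Q_\nu\Bigl(\sum_{j=1}^n p_jF_q(Z+y_i-y_j)\Bigr)\Bigr]=S_{\alpha_y}(y_i).
\end{equation}
The next statement is the reduction made in \cite[Remark~2.2]{AcMa26a}.

\begin{proposition}[Reduction to a finite system]\label{prop:reduction}
The Bass measures of $q$-Bass martingales from $\mu$ to $\nu$ are exactly the measures $\alpha_y$ with $m(y)=x$. Every such $y$ satisfies $y_1<\dots<y_n$.
\end{proposition}

\begin{proof}
Let $m(y)=x$, that is, $S_{\alpha_y}(y_i)=x_i$ for all $i$. As $T_{\alpha_y}$ is non-decreasing, $y_j\le y_i$ implies $x_j\le x_i$. Thus $y_1<\dots<y_n$, and $S_{\alpha_y}$ is strictly increasing on $\supp(\alpha_y)$. For $X=y_J$, the pair in Definition~\ref{def:bass} is $(x_J,Q_\nu(W(y)))$, which is a martingale coupling of $\mu$ and $\nu$ by \eqref{eq:m}.

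Conversely, let $\alpha$ be a Bass measure, with $S_\alpha$ strictly increasing on a set $D$ of full measure. The set $D\cap\{S_\alpha=x_i\}$ has $\alpha$-measure $p_i$ and at most one element, so it is a single point $y_i$. Then $\alpha=\alpha_y$ and $m(y)=x$.
\end{proof}

\subsection{Two elementary lemmas}

\begin{lemma}[Limits of uniform variables]\label{lem:uniform}
If $W_1,W_2,\dots$ are uniform and $W_k\to W$ a.s., then $W$ is uniform and $Q_\nu(W_k)\to Q_\nu(W)$ in $L^1$.
\end{lemma}

\begin{proof}
The limit is uniform because $W_k\to W$ in law. The monotone function $Q_\nu$ has at most countably many discontinuities, so $Q_\nu(W_k)\to Q_\nu(W)$ a.s. These variables all have the law $\nu\in\Prob_1(\RR)$, and hence are uniformly integrable.
\end{proof}

Irreducibility enters through the following lemma.

\begin{lemma}[Upper parts of $\nu$]\label{lem:upper}
Let $M\sim\mu$ and $N\sim\nu$, and let $B$ be an event with $0<\PP(B)<1$. Suppose that, for some $c\in\RR$, we have $N\ge c$ a.s.\ on $B$ and $N\le c$ a.s.\ on $B^c$. Then $\EE[N;B]>\EE[M;B]$.
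\end{lemma}

\begin{proof}
We have
\[
\EE[N-c;B]=C_\nu(c)\ \ge\ C_\mu(c)=\EE[(M-c)^+]\ \ge\ \EE[M-c;B].
\]
If the second inequality is an equality, then $M\ge c$ a.s.\ on $B$ and $M\le c$ a.s.\ on $B^c$. Since $M\in I$ a.s., the interval $I$ then contains a point $\ge c$ and a point $\le c$. So $c\in I$, and the first inequality is strict.
\end{proof}

\subsection{Properties of the map $m$}

\begin{proposition}\label{prop:m}
The map $m$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{it:balance} Balance: $\sum_i p_im_i(y)=\sum_i p_ix_i$ for every $y\in\RR^n$.
\item\label{it:mono} Monotonicity: if $y'\ge y$ and $y'_i=y_i$, then $m_i(y')\le m_i(y)$.
\item\label{it:cont} Continuity: $m$ is continuous on $\RR^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two sides of \ref{it:balance} are the means of $\nu$ and $\mu$. Property \ref{it:mono} is read off \eqref{eq:m}, since $F_q$ and $Q_\nu$ are non-decreasing. If $y^k\to y$, then $W(y^k)\to W(y)$ pointwise, so \ref{it:cont} follows from Lemma~\ref{lem:uniform}.
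\end{proof}

\section{Construction and uniqueness of the Bass measure}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:existence}}

\paragraph{Idea of the proof.}
Place all atoms at the origin and push them to the right as far as possible, subject to two rules: some atom stays at the origin, and no atom that has left it overshoots its target $x_i$. Irreducibility prevents atoms from escaping to infinity. In the extremal configuration no atom falls short of its target, since such an atom could be pushed further.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Proposition~\ref{prop:reduction}, we have to solve $m(y)=x$. Consider
\[
K:=\Bigl\{y\in\RR^n:\ \min_i y_i=0,\ \text{ and }\ m_i(y)\le x_i\text{ whenever }y_i>0\Bigr\}.
\]
This set contains $0$, and it is closed because $m$ is continuous.

\medskip
\noindent\emph{Step 1: $K$ is bounded.}
Suppose that $y^k\in K$ and $\max_i y_i^k\to\infty$. Along a subsequence, all coordinates $y^k_i$ and all differences $y^k_i-y^k_j$ converge in $[-\infty,\infty]$. The set $A:=\{i:y_i^k\to\infty\}$ is non-empty, and so is its complement, because $\min_i y_i^k=0$. Put
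\[
B:=\{J\in A\},\qquad u:=\sum_{j\notin A}p_j\in(0,1).
\]
By \eqref{eq:W}, the variables $W(y^k)$ converge pointwise to some $W$. On $B$, each term of \eqref{eq:W} with $j\notin A$ tends to $p_j$, so $W\ge u$. On $B^c$, each term with $j\in A$ tends to $0$, so $W\le u$. Lemma~\ref{lem:uniform}, followed by Lemma~\ref{lem:upper} with $M=x_J$, $N=Q_\nu(W)$ and $c=Q_\nu(u)$, gives
\[
\lim_{k\to\infty}\sum_{i\in A}p_im_i(y^k)=\EE[Q_\nu(W);B]>\EE[x_J;B]=\sum_{i\in A}p_ix_i.
\]
But for large $k$ and all $i\in A$ we have $y_i^k>0$, and hence $m_i(y^k)\le x_i$. This is a contradiction.

\medskip
\noindent\emph{Step 2: an extremal point of $K$ solves the system.}
Let $y$ maximize $y_1+\dots+y_n$ over the compact set $K$, and suppose that $m(y)\neq x$. By balance, there are indices $i\ne\ell$ with
\[
m_i(y)<x_i\qquad\text{and}\qquad m_\ell(y)>x_\ell .
\]
Since $y\in K$, the second inequality forces $y_\ell=0$. Let $y'$ be obtained from $y$ by increasing $y_i$ by $\varepsilon>0$. Then $\min_j y'_j=y'_\ell=0$. By continuity, $m_i(y')<x_i$ if $\varepsilon$ is small. By monotonicity, $m_j(y')\le m_j(y)\le x_j$ for every $j\ne i$ with $y'_j>0$. Thus $y'\in K$, contrary to the choice of $y$. Therefore $m(y)=x$.
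\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniqueness}}

Let $a:=\inf\supp(q)$ and $b:=\sup\supp(q)$, possibly infinite, so that $a<Z<b$ a.s. For $y_1<\dots<y_n$ and $1\le k<n$, consider the overlap
\[
O_k:=(y_k+a,\,y_k+b)\cap(y_{k+1}+a,\,y_{k+1}+b)=\{t\in\RR:\ y_{k+1}+a<t<y_k+b\}.
\]

\begin{lemma}[Neighboring atoms interact]\label{lem:overlap}
If $m(y)=x$, then each $O_k$ is non-empty and $T_{\alpha_y}$ is not constant on it.
\end{lemma}

\begin{proof}
Write $T=T_{\alpha_y}$. If the claim fails for some $k$, there is $c\in\RR$ such that
\[
T\ge c\ \text{ on }(y_{k+1}+a,\infty),\qquad T\le c\ \text{ on }(-\infty,y_k+b).
\]
Indeed, if $O_k=\emptyset$, take $c=T(y_k+b)=Q_\nu(p_1+\dots+p_k)$. Otherwise take the value of $T$ on $O_k$, which is finite because $0<F_{\alpha_y\ast q}<1$ there. Lemma~\ref{lem:upper} now applies to $M=x_J$, $N=T(y_J+Z)$ and $B=\{J>k\}$. It gives $\sum_{i>k}p_im_i(y)>\sum_{i>k}p_ix_i$, contradicting $m(y)=x$.
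\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
By Proposition~\ref{prop:reduction}, it suffices to compare two solutions $y,y'$ of $m=x$. Adding a constant to all coordinates does not change $m$, so we may assume that $\min_i(y_i'-y_i)=0$. Suppose that $y'\neq y$. Then there are neighboring indices, $\{i,j\}=\{k,k+1\}$, with $y_i'=y_i$ and $y_j'>y_j$. Let $O_k$ be the overlap associated with $y$, and write
\[
G=F_{\alpha_y\ast q},\qquad \widetilde G=F_{\alpha_{y'}\ast q},\qquad T=Q_\nu\circ G,\qquad \widetilde T=Q_\nu\circ\widetilde G.
\]
From $y'\ge y$ we get $\widetilde G\le G$ and $\widetilde T\le T$. The variables $\widetilde T(y_i+Z)$ and $T(y_i+Z)$ both have mean $x_i$, so they agree a.s. Since $\supp(q)$ is an interval, it follows that $\widetilde T=T$ on a dense subset of $O_k$.

Fix $t\in O_k$. As $t-y_j\in(a,b)$ and $F_q$ is strictly increasing on $(a,b)$, we have $F_q(t-y'_j)<F_q(t-y_j)$, and hence $\widetilde G(t)<G(t)$. By continuity and density, we can choose $r<t<s$ in $O_k$ with $\widetilde G(s)<G(r)$ and $\widetilde T(s)=T(s)$. Then
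\[
T(s)=Q_\nu\bigl(\widetilde G(s)\bigr)\le Q_\nu\bigl(G(r)\bigr)=T(r),
\]
so the non-decreasing function $T$ is constant on $[r,s]$. Thus $T$ is locally constant, and hence constant, on the interval $O_k$. This contradicts Lemma~\ref{lem:overlap}.
\end{proof}

\begin{remark}[Gaps in the support of $q$]\label{rmk:example}
Take $q=\Unif_{[0,1]\cup[3,4]}$, $\nu=\Unif_{[0,1]}$ and the irreducible pair formed with $\mu=\frac12\delta_{3/8}+\frac12\delta_{5/8}$. Let $y=(0,h)$ with $1\le h\le2$. The intervals $[0,1]$, $[h,h+1]$, $[3,4]$, $[h+3,h+4]$ follow one another in this order, and each has mass $\frac14$ under $\alpha_y\ast q$. Given $J=1$, the variable $W(y)$ is therefore uniformly distributed on $[0,\frac14]\cup[\frac12,\frac34]$. Hence $m(y)=(\frac38,\frac58)$ for all these $h$, and the Bass measure is not unique up to translation.
\end{remark}

\subsection{The range of $m$}

The map $m$ depends on $\mu$ only through the weights $p_i$. Keeping these fixed, we now let $x$ vary, and set
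\begin{align*}
\Xcal&:=\Bigl\{x\in\RR^n:\ x_1<\dots<x_n,\ \bigl(\textstyle\sum_i p_i\delta_{x_i},\nu\bigr)\text{ is irreducible}\Bigr\},\\
\Ycal&:=\bigl\{y\in\RR^n:\ y_1=0,\ \ 0<y_{k+1}-y_k<\diam(\supp(q))\text{ for }1\le k<n\bigr\}.
\end{align*}
The elements of $\Xcal$ are the vectors of slopes of the convex polygonal chains studied in \cite{AcMa26a}, and the gaps $y_{k+1}-y_k$ are the parameters used there. In these terms, the following corollary contains \cite[Theorem~3.5]{AcMa26a}.

\begin{corollary}[Parametrization of the initial marginals]\label{cor:param}
We have $\Xcal\subseteq m(\Ycal)$. If $\nu$ is atomless and $\supp(q)$ is an interval, then $m$ is a bijection from $\Ycal$ onto $\Xcal$.
\end{corollary}

\begin{proof}
The inclusion follows from Theorem~\ref{thm:existence}, Proposition~\ref{prop:reduction} and Lemma~\ref{lem:overlap}, since $O_k\neq\emptyset$ means $y_{k+1}-y_k<b-a$. Under the additional hypotheses, it remains to show that $m(\Ycal)\subseteq\Xcal$, as injectivity is then given by Theorem~\ref{thm:uniqueness}.

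Let $y\in\Ycal$. The overlaps $O_k$ are non-empty and $Q_\nu$ is strictly increasing, so $T=T_{\alpha_y}$ is strictly increasing on $(y_1+a,y_n+b)$. Hence the means $m_i(y)$ of the variables $N_i:=T(y_i+Z)$ increase strictly with $i$. By Jensen's inequality, $\eta:=\sum_ip_i\delta_{m_i(y)}$ is dominated by $\nu$ in convex order. In the identity
\[
C_\nu(c)-C_\eta(c)=\sum_{i=1}^np_i\Bigl(\EE[(N_i-c)^+]-(\EE[N_i]-c)^+\Bigr),
\]
the $i$-th term is non-negative, and it is positive exactly for $c\in I_i:=(\operatorname{ess\,inf}N_i,\operatorname{ess\,sup}N_i)$. We have $m_i(y)\in I_i$ and $I_k\cap I_{k+1}\supseteq T(O_k)\ne\emptyset$. So $\{C_\eta<C_\nu\}=\bigcup_iI_i$ is an interval of full $\eta$-measure, and $m(y)\in\Xcal$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AcMa26a} B.~Acciaio and A.~Marini. Existence of $q$-Bass martingales in the semidiscrete setting. arXiv:2607.15872, 2026.

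\bibitem{AcMa26b} B.~Acciaio and A.~Marini. Fixed points for the $q$-Bass martingale: existence, stability, and convergence. arXiv:2609.07351, 2026.

\bibitem{AcMaPa23} B.~Acciaio, A.~Marini and G.~Pammer. Calibration of the Bass Local Volatility model. arXiv:2311.14567, 2023.

\bibitem{BaBeHuKa20} J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann and S.~K\"allblad. Martingale Benamou--Brenier: a probabilistic perspective. \emph{Ann. Probab.} 48 (2020), 2258--2289.

\bibitem{BaBeScTs23} J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer and B.~Tschiderer. Existence of Bass martingales and the martingale Benamou--Brenier problem in $\RR^d$. arXiv:2306.11019, 2023.

\bibitem{Ba83} R.~F.~Bass. Skorokhod imbedding via stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986, Springer, 1983, 221--224.

\bibitem{BeGaHa13} S.~Berry, A.~Gandhi and P.~Haile. Connected substitutes and invertibility of demand. \emph{Econometrica} 81 (2013), 2087--2111.

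\bibitem{ChChGaWe23} L.~Chen, E.~Choo, A.~Galichon and S.~Weber. Existence of a competitive equilibrium with substitutes, with applications to matching and discrete choice models. arXiv:2309.11416, 2023.

\bibitem{CoHe21} A.~Conze and P.~Henry-Labord\`ere. Bass construction with multi-marginals: lightspeed computation in a new local volatility model. SSRN preprint, 2021.

\bibitem{HaJoLoObPa26} M.~Hasenbichler, B.~Joseph, G.~Loeper, J.~Ob{\l}\'oj and G.~Pammer. The martingale Sinkhorn algorithm. Preprint, 2026.

\bibitem{Ma26} A.~Marini. $q_x$-Bass martingales: optimality, existence and convergence. arXiv:2610.20920, 2026.

\bibitem{MeTh20} Q.~M\'erigot and B.~Thibert. Optimal transport: discretization and algorithms. arXiv:2003.00855, 2020.

\bibitem{OlPr88} V.~I.~Oliker and L.~D.~Prussner. On the numerical solution of the equation $z_{xx}z_{yy}-z_{xy}^2=f$ and its discretizations, I. \emph{Numer. Math.} 54 (1988), 271--293.

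\bibitem{Ts24} B.~Tschiderer. $q$-Bass martingales. arXiv:2402.05669, 2024.

\end{thebibliography}

\end{document}
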